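\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Duffin--Schaeffer with extra divergence: a short proof]{A short proof of the Duffin--Schaeffer conjecture with extra divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11K60}
\keywords{Duffin--Schaeffer conjecture, extra divergence, reduced fractions}

\begin{abstract}
Let $\psi$ be a non-negative function such that $\sum_n \psi(n)\varphi(n)/(n(\log n)^\varepsilon)$ diverges for some $\varepsilon>0$. A theorem of Aistleitner, Lachmann, Munsch, Technau and Zafeiropoulos states that $|nx-a|<\psi(n)$ then has infinitely many coprime solutions $(a,n)$ for almost every $x$. We prove this theorem from two short counting lemmas. The proof needs no sieve, and it avoids the Pollington--Vaughan overlap estimate, the Erd\H{o}s--Vaaler theorem and Gallagher's zero-one law. Its only input on the distribution of primes is the bound $n/\varphi(n)\ll\log\log n$.
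\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given $\psi:\mathbb{N}\to[0,\infty)$, let $\mathcal{E}_n$ be the set of those $x\in\mathbb{R}/\mathbb{Z}$ for which $|nx-a|<\psi(n)$ holds with some integer $a$ coprime to $n$, and put $W(\psi)=\limsup_{n\to\infty}\mathcal{E}_n$. We write $\lambda$ for Lebesgue measure and $\varphi$ for Euler's function. Convergence of $\sum_n\psi(n)\varphi(n)/n$ forces $\lambda(W(\psi))=0$ by the Borel--Cantelli lemma. Duffin and Schaeffer \cite{ds} conjectured in 1941 that divergence forces $\lambda(W(\psi))=1$.

Haynes, Pollington and Velani \cite{hpv} reached this conclusion under an ``extra divergence'' hypothesis, namely that the series remains divergent when its $n$-th term is divided by $\exp(c\log n/\log\log n)$, for a suitable constant $c$. Beresnevich, Harman, Haynes and Velani \cite{bhhv} lowered this factor to $(\log n)^{\varepsilon\log\log\log n}$ by averaging over shrunken copies of the sets $\mathcal{E}_n$. Refining that method, Aistleitner, Lachmann, Munsch, Technau and Zafeiropoulos \cite{almtz} obtained the following result.

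\begin{thm}\label{th1}
Let $\psi:\mathbb{N}\to[0,\infty)$ be arbitrary. If
\begin{equation}\label{div}
\sum_{n=3}^\infty\frac{\psi(n)\varphi(n)}{n(\log n)^\varepsilon}=\infty
\end{equation}
for some $\varepsilon>0$, then $\lambda(W(\psi))=1$.
\end{thm}

Aistleitner \cite{dec} later reduced the factor to $(\log\log n)^\varepsilon$, and Koukoulopoulos and Maynard \cite{km} proved the full conjecture. A shorter proof of their theorem was found by Hauke-Treuer, Vazquez and Walker \cite{hvw}. Like \cite{almtz}, these papers start from the estimate of Pollington and Vaughan \cite{pv} for $\lambda(\mathcal{E}_m\cap\mathcal{E}_n)$, which rests on an upper bound sieve. They also require a substantial analysis of pairs of integers with a large common divisor. To our knowledge, the original proof has remained the simplest route to Theorem~\ref{th1}.

The purpose of this note is to give a simpler one, which uses no earlier result from metric number theory. We keep the averaging idea of \cite{bhhv} and, as in \cite{almtz}, we average before estimating. There are two main changes. A symmetry reduces the count of close pairs of fractions to a count of fractions with a single denominator. Moreover, we divide $\psi$ by the integers $1,2,\dots,K$ rather than by powers of $e$, so that the averaged count can be bounded by an injection instead of a sieve.

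\section{Proof of Theorem \ref{th1}}

We first prove two counting lemmas and then deduce the theorem. The section closes with a comparison with \cite{almtz} and an account of the ideas taken from earlier work.

All implied constants are absolute, and $p$ denotes a prime. We quote two textbook facts \cite[Theorems 328 and 271]{hw}. The first is
\begin{equation}\label{phi}
\frac{n}{\varphi(n)}\ll\log\log n\qquad(n\geq3).
\end{equation}
The second is the formula for Ramanujan's sum,
\begin{equation}\label{ram}
c_n(j):=\sum_{\substack{1\leq a\leq n\\(a,n)=1}}e^{2\pi iaj/n}=\sum_{d\mid(n,j)}d\,\mu(n/d),
\end{equation}
which shows that $|c_n(j)|\leq j^2$ for every integer $j\neq0$.

Let $\mathcal{F}_n=\{a/n:\ a\in\mathbb{Z},\ (a,n)=1\}\subset\mathbb{R}$. These sets partition $\mathbb{Q}$. For $y\geq0$ define
\begin{align*}
A_q(y)&=\#\big(\mathcal{F}_q\cap(0,y]\big),\\
T_{m,n}(y)&=\#\big\{(\alpha,\beta)\in\mathcal{F}_m\times\mathcal{F}_n:\ 0\leq\alpha<1,\ 0<|\alpha-\beta|\leq y\big\}.
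\end{align*}

\begin{lemma}\label{lemsym}
Let $m,n\geq1$, where $m=n$ is allowed. There are integers $r_q\geq0$, indexed by the divisors $q$ of $mn$, such that
\[
\sum_{q\mid mn}r_q\varphi(q)=\varphi(m)\varphi(n)
\qquad\text{and}\qquad
T_{m,n}(y)=2\sum_{q\mid mn}r_qA_q(y)\quad\text{for all }y\geq0.
\]
\end{lemma}

\begin{lemma}\label{lemav}
Let $q,K\geq1$ be integers, and let $Q$ be a positive common multiple of $q$ and $K!$. Then for all $y\geq0$,
\[
\sum_{k=1}^KA_q(y/k)\leq y\,\varphi(q)\,\frac{Q}{\varphi(Q)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemsym}]
Let $G=\frac1{mn}\mathbb{Z}/\mathbb{Z}$. For $q\mid mn$, the image $G_q$ of $\mathcal{F}_q$ in $G$ consists of the $\varphi(q)$ elements of order $q$. Let $r(\gamma)$ be the number of ways to write $\gamma\in G$ as $\alpha-\beta$ with $\alpha\in G_m$ and $\beta\in G_n$. If $(u,mn)=1$, then multiplication by $u$ is an automorphism of $G$, so it permutes $G_m$ and $G_n$, and $r(u\gamma)=r(\gamma)$. By the Chinese remainder theorem, every reduced residue class modulo $q$ contains such a $u$. Hence $r$ has a constant value $r_q$ on $G_q$, and summing $r$ over $G$ gives the first identity.

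For the second, sort the pairs counted by $T_{m,n}(y)$ according to the real number $z=\alpha-\beta$. It lies in $\mathcal{F}_q$ for some $q\mid mn$, and each of the $2A_q(y)$ numbers $z\in\mathcal{F}_q$ with $0<|z|\leq y$ arises from exactly $r_q$ pairs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemav}]
The sum counts pairs $(k,a)$ of positive integers with $k\leq K$, $(a,q)=1$ and $ka\leq qy$. Write $k=bd$, where $(b,q)=1$ and every prime factor of $d$ divides $q$. The map $(k,a)\mapsto(b,da)$ is injective, because $a$ is the largest divisor of $da$ coprime to $q$. For a given $b$ there are at most $qy/b$ possible values of $da$. So the number of pairs is at most
\[
qy\sum_{\substack{b\leq K\\(b,q)=1}}\frac1b
\ \leq\ qy\prod_{p\mid Q,\ p\nmid q}\Big(1-\frac1p\Big)^{-1}
=\ y\,\varphi(q)\,\frac{Q}{\varphi(Q)}.\qedhere
\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th1}]
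Decreasing $\varepsilon$ preserves \eqref{div}, so assume $\varepsilon\leq1$. Write $\Delta_n=\psi(n)/n$, and let $M\geq3$ be an integer. There is an $N\geq M$ with
\begin{equation}\label{mass}
S:=\sum_{n=M}^N\varphi(n)\Delta_n\geq(\log N)^{\varepsilon/2}.
\end{equation}
Indeed, otherwise the terms with $2^{2^h}<n\leq2^{2^{h+1}}$ would contribute $O(2^{-\varepsilon h/2})$ to \eqref{div} for all large $h$, and the series would converge. Put $K=\lfloor(\log N)^{\varepsilon/2}\rfloor$, so that
\begin{equation}\label{K}
1\leq K\leq S,\qquad K!\leq e^{K^2}\leq N,\qquad
\sum_{k=1}^K\frac1k\geq\log(K+1)\geq\frac\varepsilon2\log\log N.
\end{equation}
For $M\leq m,n\leq N$ we combine the two lemmas, taking $Q=mnK!\leq N^3$. By \eqref{phi} this gives
\begin{equation}\label{pairs}
\sum_{k=1}^KT_{m,n}(y/k)\ll y\,\varphi(m)\varphi(n)\log\log N\qquad(y\geq0).
\end{equation}

For $\alpha\in\mathcal{F}_n$ let $I_k(\alpha)=(\alpha-\Delta_n/k,\ \alpha+\Delta_n/k)\subset\mathbb{R}$, and set
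\[
F_k=\sum_{n=M}^N\ \sum_{\alpha\in\mathcal{F}_n}\mathbf{1}_{I_k(\alpha)}\qquad(1\leq k\leq K).
\]
This function is bounded and $1$-periodic, and as a function on $\mathbb{R}/\mathbb{Z}$ it vanishes outside $\bigcup_{n\geq M}\mathcal{E}_n$. For every bounded measurable $1$-periodic $g$ we have
\begin{equation}\label{unfold}
\int_0^1F_k\,g=\sum_{m=M}^N\ \sum_{\alpha\in\mathcal{F}_m\cap[0,1)}\ \int_{I_k(\alpha)}g.
\end{equation}
Taking $g=1$ gives $\int_0^1F_k=2S/k$. Taking $g=F_k$ expresses $\int_0^1F_k^2$ as the sum of the lengths of $I_k(\alpha)\cap I_k(\beta)$ over $\alpha\in\mathcal{F}_m\cap[0,1)$, $\beta\in\mathcal{F}_n$ and $M\leq m,n\leq N$. The terms with $\alpha=\beta$ have $m=n$ and add up to $2S/k$. Any other intersection has length at most $2\min(\Delta_m,\Delta_n)/k$, and is empty unless $|\alpha-\beta|\leq2\max(\Delta_m,\Delta_n)/k$. Therefore
\[
k\int_0^1F_k^2\leq2S+2\sum_{m,n=M}^N\min(\Delta_m,\Delta_n)\,
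T_{m,n}\Big(\frac{2\max(\Delta_m,\Delta_n)}k\Big).
\]
We sum over $k$, divide by $4S^2$, and use \eqref{pairs} and $K\leq S$ to get
\[
\sum_{k=1}^K\frac1k\int_0^1\Big(\frac{kF_k}{2S}\Big)^2
\ll\frac KS+\frac{\log\log N}{S^2}\sum_{m,n=M}^N\varphi(m)\Delta_m\,\varphi(n)\Delta_n
\ll\log\log N.
\]
By the last inequality in \eqref{K}, there is a $k\leq K$ for which $f_M:=kF_k/(2S)$ satisfies
\begin{equation}\label{moments}
\int_0^1f_M=1\qquad\text{and}\qquad\int_0^1f_M^2\ll\frac1\varepsilon.
\end{equation}

Now let $M\to\infty$. For a fixed integer $j\neq0$, formulas \eqref{unfold} and \eqref{ram} give
\[
\Big|\int_0^1f_M(x)e^{2\pi ijx}\,dx\Big|
\leq\frac1S\sum_{n=M}^N\Delta_n|c_n(j)|
\leq\frac{j^2}{\min_{n\geq M}\varphi(n)}\longrightarrow0.
\]
Thus $\int_0^1f_Mg\to\int_0^1g$ for every trigonometric polynomial $g$. These polynomials are dense in $L^2(\mathbb{R}/\mathbb{Z})$, and the $f_M$ are bounded in that space by \eqref{moments}, so the same limit holds for every $g\in L^2(\mathbb{R}/\mathbb{Z})$. Take for $g$ the indicator function of the complement $Z_L$ of $\bigcup_{n\geq L}\mathcal{E}_n$, where $L$ is fixed. Since $f_M$ vanishes on $Z_L$ for $M\geq L$, we find that $\lambda(Z_L)=0$. The complement of $W(\psi)$ is $\bigcup_{L\geq1}Z_L$, and hence $\lambda(W(\psi))=1$.
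\end{proof}

It remains to explain why the tools used in \cite{almtz} are no longer needed. That proof imports from \cite{pv} a formula for the overlaps, obtained by comparing the factorizations of $m$ and $n$ prime by prime. In our notation, this comparison serves to estimate the multiplicities $r_q$. Since Lemma~\ref{lemav} treats all $q\mid mn$ alike, we only need to know $\sum_q r_q\varphi(q)$. The average in \cite{almtz} is then split according to the length of the interval to be sifted: short intervals are handled by a sum with logarithmic weights, and long ones by the sieve bound of \cite{pv}. Lemma~\ref{lemav} holds for every $y$, so there are no cases and no sieve.

The preliminary reductions disappear as well. The proofs in \cite{bhhv,almtz} assume that $1/n\leq\psi(n)\leq1/2$ on the support of $\psi$, which is justified by the Erd\H{o}s--Vaaler theorem \cite{vaa} and by \cite[Theorem~2]{pv}. The lower bound controls the interaction between different blocks of denominators. By \eqref{mass} a single range already carries enough mass, so no such interaction occurs here. The upper bound keeps the intervals of $\mathcal{E}_n$ disjoint. We count intervals with multiplicity, and their overlaps are covered by the case $m=n$ of \eqref{pairs}.

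Besides the averaging of \cite{bhhv}, several ingredients are borrowed. The sum of $1/b$ in Lemma~\ref{lemav} and its bound by an Euler product appear in \cite{almtz}, following \cite{gkm}, and splitting an integer into its part coprime to $q$ and the rest is a classical device. The symmetry in Lemma~\ref{lemsym} is an instance of a standard fact from the theory of Schur rings: the orbit sums of a group of automorphisms span a subring of the group ring. The idea of replacing the zero-one law by equidistribution is taken from Beresnevich, Hauke and Velani \cite{bhv}, and a version for weighted sums of intervals is used in \cite{oai}. Alternatively, \eqref{moments} and the Cauchy--Schwarz inequality give $\lambda(W(\psi))\gg\varepsilon$, after which one may quote Gallagher's theorem \cite{gall} that $\lambda(W(\psi))\in\{0,1\}$.

The method does not reach the full conjecture. It loses a factor $\log\log N$ in \eqref{pairs} and gains a factor $\log K$ from the average, so $K$, and with it $S$, has to be at least a fixed power of $\log N$. This is exactly what \eqref{div} provides.

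\begin{thebibliography}{99}

\bibitem{dec}
C.~Aistleitner, \emph{Decoupling theorems for the Duffin--Schaeffer problem}, arXiv:1907.04590.

\bibitem{almtz}
C.~Aistleitner, T.~Lachmann, M.~Munsch, N.~Technau and A.~Zafeiropoulos, \emph{The Duffin--Schaeffer conjecture with extra divergence}, Adv. Math. \textbf{356} (2019), 106808; arXiv:1803.05703.

\bibitem{bhhv}
V.~Beresnevich, G.~Harman, A.~Haynes and S.~Velani, \emph{The Duffin--Schaeffer conjecture with extra divergence II}, Math. Z. \textbf{275} (2013), 127--133.

\bibitem{bhv}
V.~Beresnevich, M.~Hauke and S.~Velani, \emph{Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer}, preprint, 2024.

\bibitem{ds}
R.~J. Duffin and A.~C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. \textbf{8} (1941), 243--255.

\bibitem{gall}
P.~Gallagher, \emph{Approximation by reduced fractions}, J. Math. Soc. Japan \textbf{13} (1961), 342--345.

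\bibitem{gkm}
A.~Granville, D.~Koukoulopoulos and K.~Matom\"aki, \emph{When the sieve works}, Duke Math. J. \textbf{164} (2015), 1935--1969.

\bibitem{hw}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{hvw}
M.~Hauke-Treuer, S.~Vazquez and A.~Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.

\bibitem{hpv}
A.~Haynes, A.~Pollington and S.~Velani, \emph{The Duffin--Schaeffer conjecture with extra divergence}, Math. Ann. \textbf{353} (2012), 259--273.

\bibitem{km}
D.~Koukoulopoulos and J.~Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) \textbf{192} (2020), 251--307.

\bibitem{oai}
OpenAI, \emph{The weak inhomogeneous Duffin--Schaeffer conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{pv}
A.~D. Pollington and R.~C. Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika \textbf{37} (1990), 190--200.

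\bibitem{vaa}
J.~D. Vaaler, \emph{On the metric theory of Diophantine approximation}, Pacific J. Math. \textbf{76} (1978), 527--539.

\end{thebibliography}

\end{document}
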